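# A short proof of the semiclassical limit of the scattering cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lakshtanov's theorem says that the differential cross section of a smooth, compactly supported, non-trapping potential converges weakly to the classical cross section plus a forward Dirac mass of equal weight. We prove it from Taylor's formula, integration by parts and two classical facts about the free resolvent. The proof uses no Maslov operator, no stationary phase expansion and no resolvent estimate for the perturbed operator. It weakens one of the original hypotheses and removes another. A separate appendix shows that "non-trapping" must have its usual meaning: the statement is false if only the incident rays are required to escape.

## 1. Statement and context

Let $n\ge2$, and let $q\in C_c^\infty(\mathbb R^n;\mathbb R)$ be supported in $\{|x|<R\}$. Write $x=(y,x_n)$, $\theta_0=(0,\dots,0,1)$, $h=1/k$, and
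$$P_0=-h^2\Delta-1,\qquad P=P_0-q,\qquad e(x)=\exp(ikx\cdot\theta_0).$$
Let $\Psi=e+u$ be the solution of $P\Psi=0$ with $u$ outgoing:
$$u(r\omega)=f(\omega,k)\,r^{(1-n)/2}e^{ikr}+O(r^{-(n+1)/2}),\qquad r\to\infty .$$
We call $f$ the amplitude of $u$.

The Hamiltonian $p=|\xi|^2-1-q(x)$ has vector field $H=2\xi\cdot\partial_x+\nabla q\cdot\partial_\xi$ and flow $\Phi_t$. The *incident rays* are $z_y(t)=\Phi_t((y,-R),\theta_0)$, and $J(y)\in\mathbb S^{n-1}$ is the final momentum of $z_y$. Let $I\subset\mathbb R^{n-1}$ be the projection of $\operatorname{supp}q$. The classical cross section $|f_{cl}|^2$ is the image under $J$ of Lebesgue measure on $I$. Its mass is $\sigma_{cl}=|I|$.

We use two hypotheses.

* **(NT)** The energy is non-trapping: $|x(t)|\to\infty$ as $t\to\pm\infty$ on every trajectory in $\{p=0\}$.
* **(F)** $J(y)\ne\theta_0$ for almost every $y\in I$.

**Theorem 1.** *Assume (NT) and (F). For every $\varphi\in C(\mathbb S^{n-1})$,*
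$$\lim_{k\to\infty}\int_{\mathbb S^{n-1}}\varphi(\omega)|f(\omega,k)|^2\,d\omega=\int_I\varphi(J(y))\,dy+\sigma_{cl}\,\varphi(\theta_0).\tag{1}$$
*If $\varphi$ is smooth and $\varphi(\theta_0)=0$, as for the transport cross section, then (F) is not needed and the error is $O(1/k)$.*

### The original hypotheses

Formula (1) is the main theorem of Lakshtanov [L], who assumes:

* **(A1)** a non-trapping condition;
* **(A2)** the critical points of $J$ in $I$ form a null set, and no interior point of $I$ with $J(y)=\theta_0$ is critical;
* **(A3)** the critical values of the differences between the actions of rays with a common final direction form a null set.

Condition (A2) implies (F), since non-critical points of $J^{-1}(\theta_0)$ are isolated. We do not use (A3).

Condition (A1) is printed in [L] only for the incident rays. The proof there then quotes Vainberg's approximation of $\Psi$ by Maslov's canonical operator, which implies that $\Psi$ is bounded in $L^2_{\rm loc}$. The next proposition therefore covers every case in which that approximation is valid.

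**Proposition 2.** *Formula (1) also holds if the incident rays escape, (F) holds, and $\Psi$ is bounded in $L^2_{\rm loc}$ as $k\to\infty$.*

Escape of the incident rays is not enough by itself, so (A1) cannot be read literally.

**Theorem 3.** *There is a real $q\in C_c^\infty(\mathbb R^2)$ for which the incident rays escape uniformly and (A2) and (A3) hold, but (1) fails.*

### Previous work and what is new

Asymptotics of $f$ in regular directions are due to Vainberg [V]; see also Protas [P] and Robert–Tamura [RT2]. For the total cross section, see Robert–Tamura [RT1] and Yafaev [Y]. Michel [M] treats trapping energies under an additional assumption on resonances.

The only proof of (1) I know is the one in [L]. It combines Vainberg's global approximation, his asymptotics of $f$, and a further stationary phase analysis near $\theta_0$. Other descriptions of the scattering matrix, as a Fourier integral operator [Al] or through Gaussian states [I], also rest on constructing asymptotic solutions.

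The proof in Section 2 constructs no asymptotic solution, so caustics, Maslov indices and interference terms never appear. An exact identity splits the cross section into two terms. The first is the mean force exerted by the potential. The second is determined by the weak limit of the envelope $\bar e\Psi$, which is $1$ in front of the scatterer and $0$ in its shadow. The required bound on $\Psi$ is proved along the way.

What is new is this reduction, the weaker hypotheses and the rate compared with [L], and Theorem 3. Transporting observables to a region where the wave is known is a standard idea; see Burq [B] and, for plane waves, Dyatlov–Guillarmou [DG] and Lafontaine–Spence–Wunsch [LSW]. The exact identity combines the optical theorem with Ehrenfest's theorem.

## 2. Proof of Theorem 1

Symbols and cutoffs are real, $\|\cdot\|$ is the $L^2$ norm, $\langle v,w\rangle=\int v\bar w$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

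We quote two facts about the free equation. For smooth $g$ supported in a fixed ball, let $R_0g=\lim_{\varepsilon\downarrow0}(P_0-i\varepsilon)^{-1}g$ be the unique outgoing solution of $P_0v=g$. Its amplitude is
$$c_nk^{(n+1)/2}\hat g(k\omega),\qquad |c_n|^2=\tfrac14(2\pi)^{1-n},\qquad \hat g(\eta)=\int e^{-ix\cdot\eta}g\,dx,\tag{2}$$
and it satisfies Agmon's estimate [Ag]
$$\|\langle x\rangle^{-n}R_0g\|\le Ch^{-1}\|g\|,\qquad 0<h\le1.\tag{3}$$
We have $u=R_0(q\Psi)$. For each $h$, the function $\Psi$ and its derivatives are bounded, so
$$N=1+\|\langle x\rangle^{-n}\Psi\|<\infty .$$

### 2.1. Taylor's formula

For $a\in C_c^\infty(\mathbb R^{2n})$, or $a=a(\xi)\in C_c^\infty(\mathbb R^n)$, put
$$\operatorname{Op}(a)v(x)=\int\check a(x,z)\,v(x-hz)\,dz,\qquad \check a(x,z)=(2\pi)^{-n}\int e^{iz\cdot\xi}a(x,\xi)\,d\xi .$$
This is the usual operator $a(x,hD)$, and $\operatorname{Op}(a)e=a(\cdot,\theta_0)e$.

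We call an operator $E$ of size $O(h^j)$ if $\|\langle x\rangle^nEv\|\le Ch^j\|\langle x\rangle^{-n}v\|$. For $m\in C_c^\infty(\mathbb R^n_x)$,
$$\operatorname{Op}(a)\,m=\operatorname{Op}(ma-ih\nabla m\cdot\partial_\xi a)+O(h^2).\tag{4}$$
Indeed, $m(x-hz)-m(x)+hz\cdot\nabla m(x)$ is $O(h^2|z|^2)$ and vanishes for $|x|\ge C+|z|$. Its product with $h^{-2}\check a$ therefore decreases rapidly in $(x,z)$, uniformly in $h$, and Minkowski's inequality gives (4). Likewise $\operatorname{Op}(a)=O(1)$ for $a\in C_c^\infty(\mathbb R^{2n})$.

For such $a$, set $W(a)=\langle\operatorname{Op}(a)\Psi,\Psi\rangle$. Formula (4) and direct differentiation give, respectively,
$$0=\langle\operatorname{Op}(a)P\Psi,\Psi\rangle=W(pa)+ihW(\nabla q\cdot\partial_\xi a)+O(h^2N^2),$$
$$0=\langle P\operatorname{Op}(a)\Psi,\Psi\rangle=W(pa)-ihW(2\xi\cdot\partial_xa)+O(h^2N^2).$$
Hence, uniformly for $a$ in bounded subsets of $C_c^\infty$,
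$$W(pa)=O(hN^2),\qquad W(Ha)=O(hN^2).\tag{5}$$
For cutoffs $m(x)$ and $\rho(\xi)$ with $\rho(\theta_0)=1$, and for $v=u$ or $v=\Psi$, formula (4) also gives
$$\|\rho(hD)m\Psi\|^2=W(m^2\rho^2)+O(hN^2),\tag{6}$$
$$\langle mv,e\rangle=\langle\rho(hD)mv,e\rangle=\langle\operatorname{Op}(m\rho)v,e\rangle+O(hN).\tag{7}$$

### 2.2. The wave follows the incident rays

Define a flow-invariant measure on $\{p=0\}$ by
$$\mu(a)=2\iint a(z_y(t))\,dt\,dy .$$
Let $\Gamma=\{|x|>R,\ x\cdot\xi<0\}$ be the incoming region. Backward trajectories from $\Gamma$ are straight and stay in $\Gamma$. So $\mu(a)=\int a(x,\theta_0)\,dx$ for $a\in C_c^\infty(\Gamma)$, and the open sets $\Phi_T(\Gamma)$ increase with $T$. Call their union $\Omega$. Under (NT), $\Omega$ contains $\{p=0\}$.

**Lemma 4.**

(i) *If $m\in C_c^\infty(\{|x|>R,\ x_n<0\})$, then $\langle mu,e\rangle=O(hN)$.*

(ii) *If $a\in C_c^\infty(\mathbb R^{2n})$ and $\operatorname{supp}a\cap\{p=0\}\subset\Omega$, then $W(a)=\mu(a)+O(hN^2)$.*

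*Proof.* First let $a\in C_c^\infty(\Gamma)$. Since $(P_0-i\varepsilon)^{-1}=\frac ih\int_0^\infty e^{-it(P_0-i\varepsilon)/h}dt$, the kernel of $\operatorname{Op}(a)R_0$ is
$$\frac{i}{h(2\pi h)^n}\int_0^\infty\!\!\int e^{i[(x-x')\cdot\xi-t(|\xi|^2-1)]/h}\,a(x,\xi)\,d\xi\,dt .$$
On $\operatorname{supp}a$ we have $|x-2t\xi|^2\ge|x|^2+4t^2|\xi|^2$. Thus, for $|x'|\le R$, the $\xi$-gradient $x-2t\xi-x'$ of the phase has length at least $c(1+t)$. The higher $\xi$-derivatives are $O(t)$. Integrating by parts $n+2$ times in $\xi$ shows that the kernel is $O(h)$, so
$$\|\operatorname{Op}(a)u\|=O(hN).$$

Part (i) follows from this and (7), with $\rho$ supported so close to $\theta_0$ that $m\rho\in C_c^\infty(\Gamma)$. Then (ii) follows for $a\in C_c^\infty(\Gamma)$, because
$$W(a)=\int a(x,\theta_0)\,dx+\langle a(\cdot,\theta_0)e,u\rangle+\langle\operatorname{Op}(a)u,\Psi\rangle=\mu(a)+O(hN^2).$$

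For general $a$, compactness gives $T$ and a decomposition $a=a_1+pa_2$ with $a_1\in C_c^\infty(\Phi_T(\Gamma))$ and $a_2\in C_c^\infty$. Since $\partial_t(a_1\circ\Phi_t)=H(a_1\circ\Phi_t)$, formula (5) yields
$$W(a)=W(a_1\circ\Phi_T)+O(hN^2).$$
The symbol $a_1\circ\Phi_T$ is supported in $\Gamma$, and $\mu(a_1\circ\Phi_T)=\mu(a)$. ∎

**Lemma 5.** *Under (NT), $N=O(1)$ as $h\to0$.*

*Proof.* Take cutoffs $\chi=1$ near $\operatorname{supp}q$ and $m=1$ near $\operatorname{supp}\chi$. The equation $\operatorname{Re}\langle P\Psi,m^2\Psi\rangle=0$ reads
$$\|h\nabla(m\Psi)\|^2=\int(1+q)|m\Psi|^2+h^2\|\Psi\nabla m\|^2.\tag{8}$$
Applying $R_0$ to $P_0(\chi u)=q\Psi+[P_0,\chi]u$ gives $u=\chi u-R_0[P_0,\chi]u$. By (3) and (8),
$$N\le C\big(1+\|m\Psi\|+\|h\nabla(m\Psi)\|\big)\le C'\big(1+\|m\Psi\|+hN\big).$$
So, for small $h$,
$$N\le C(1+\|m\Psi\|).\tag{9}$$
Let $\rho=1$ on $\{|\xi|\le L\}$. By Plancherel, (6), (8) and Lemma 4,
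$$\|m\Psi\|^2\le\|\rho(hD)m\Psi\|^2+L^{-2}\|h\nabla(m\Psi)\|^2\le\mu(m^2\rho^2)+(C_Lh+CL^{-2})N^2 .$$
Insert this in (9), and take $L$ large and then $h$ small. ∎

Thus $W(a)=\mu(a)+O(h)$ for every $a\in C_c^\infty(\mathbb R^{2n})$.

### 2.3. The cross section

It suffices to treat restrictions to the sphere of real functions $\varphi\in C_c^\infty(\mathbb R^n)$. The case $\varphi=1$ on the sphere bounds the total mass, and uniform approximation then gives all continuous $\varphi$.

Apply Plancherel to $\langle\varphi(hD)R_0g,g\rangle$ with $g=q\Psi$, and use $\operatorname{Im}(s-i0)^{-1}=\pi\delta(s)$. With (2), this gives
$$k\operatorname{Im}\langle\varphi(hD)u,q\Psi\rangle=\frac{k^{n+1}}{4(2\pi)^{n-1}}\int\varphi(\omega)|\hat g(k\omega)|^2d\omega=\int\varphi|f|^2d\omega .$$
Substituting $u=\Psi-e$, we obtain the exact identity
$$\int\varphi|f|^2d\omega=k\operatorname{Im}\langle q\,\varphi(hD)\Psi,\Psi\rangle+\varphi(\theta_0)\,k\operatorname{Im}\langle q\Psi,e\rangle.\tag{10}$$

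**The force term.** By (4), the first term on the right equals
$$\frac{k}{2i}\langle[q,\varphi(hD)]\Psi,\Psi\rangle=\tfrac12W(H\varphi)+O(h)=\tfrac12\mu(H\varphi)+O(h).$$
Here $H\varphi=\nabla q(x)\cdot\nabla\varphi(\xi)$ is the derivative of $\varphi(\xi)$ along the flow. Integrating along each ray gives
$$\tfrac12\mu(H\varphi)=\int_I\big(\varphi(J(y))-\varphi(\theta_0)\big)\,dy .$$
This proves the last assertion of the theorem. To prove (1), it remains to show that
$$k\langle q\Psi,e\rangle\to2i|I|.\tag{11}$$

**The shadow term.** The envelope $w=\bar e\Psi$ is bounded in $L^2_{\rm loc}$ and satisfies
$$kqw=-2i\partial_nw-h\Delta w .$$
Test this equation against $\alpha(y)\beta(x_n)$. Here $\alpha\in C_c^\infty(\{|y|<R\};[0,1])$ equals $1$ on $I$, and $\beta$ is a fixed cutoff equal to $1$ near $[-R,R]$. Write $\alpha\beta'=m_-+m_+$, with $m_\pm$ supported in $\{\pm x_n>R\}$. Then
$$k\langle q\Psi,e\rangle=2i\langle m_-\Psi,e\rangle+2i\langle m_+\Psi,e\rangle+O(h).$$
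By Lemma 4(i), $\langle m_-\Psi,e\rangle\to\int m_-=\int\alpha$.

The function $\operatorname{Op}(m_+\rho)\Psi$ is supported in a fixed ball. So (7), Cauchy–Schwarz, (4) and (6) give
$$\limsup_{h\to0}|\langle m_+\Psi,e\rangle|^2\le C\mu(m_+^2\rho^2),$$
with $C$ independent of $\alpha$ and $\rho$. Let $\rho$ decrease to the indicator of $\{\theta_0\}$. A ray with momentum $\theta_0$ at a point where $x_n>R$ has $J(y)=\theta_0$. By (F), almost every such ray has $y\notin I$ and is therefore a straight line. Hence $\mu(m_+^2\rho^2)$ tends to $\int_{I^c}\alpha^2\cdot\int_R^\infty\beta'^2$, and
$$\limsup_{h\to0}\Big|k\langle q\Psi,e\rangle-2i\int\alpha\Big|\le C\Big(\int_{I^c}\alpha^2\Big)^{1/2}.$$
Let $\alpha$ decrease to the indicator of the compact set $I$. This gives (11) and completes the proof of Theorem 1. ∎

## 3. Proof of Proposition 2

Inequality (9) did not use (NT), so $N=O(1)$. Every sequence $h\to0$ has a subsequence along which $W$ converges to a positive Radon measure $\nu$ [Z, Theorem 5.2]. By (5), $\nu$ is invariant and carried by $\{p=0\}$. By Lemma 4, $\nu=\mu+\nu'$, where $\nu'$ is invariant and carried by $\{p=0\}\setminus\Omega$.

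Let $K=\{p=0,\ |x|\le R\}\setminus\Omega$, a compact set. A trajectory that enters $\{|x|\le R\}$ from outside passes through $\Gamma$. So does a trajectory in $\{p=0\}$ that never meets this ball. Hence $\{p=0\}\setminus\Omega$ is the increasing union of the sets $\Phi_t(K)$. They all have the same finite $\nu'$-measure, so $\nu'$ is carried by $K$.

It follows that $\nu'(H\varphi)=0$ and $\nu'(m_+^2\rho^2)=0$. Section 2.3 uses the limit of $W$ only for these two symbols, so it again proves (1). ∎

## Appendix. Proof of Theorem 3

Nothing above depends on this appendix. We hide a circular well behind a barrier where $1+q<0$, which the hypotheses of [L] allow. A weak lens puts a fixed fraction of the incident wave into one angular mode. At resonance the well re-emits that mode, and a second lens sends it straight back.

Take $n=2$ and rotate so that $\theta_0=(1,0)$. Use polar coordinates $(r,\vartheta)$ with $0<\vartheta<2\pi$, and put $\tau=\log r$.

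We quote the standard semiclassical calculus [Z], Bessel asymptotics, and the non-trapping resolvent estimate [RT1]. The last says that under (NT) the outgoing resolvent is $O(h^{-1})$ from $L^2_{\rm comp}$ to $L^2_{\rm loc}$.

### A.1. The potential

**The barrier.** Choose a smooth radial $V$ with support $\{r\le\frac12\}$ and a radius $r_0\in(0,\frac12)$ such that
$$V>1\ \text{ for } r<r_0,\qquad V(r_0)=1,\qquad V_\tau<0<V_{\tau\tau}\ \text{ for } r_0\le r<\tfrac12 .$$
Put $\varrho=r\sqrt{1-V}$ and
$$\eta(\varrho)=\frac{d\log r}{d\log\varrho}=\Big(1-\frac{V_\tau}{2(1-V)}\Big)^{-1}.$$
Then $\eta'>0$ on $(0,\frac12)$ and $\eta=1$ beyond. The classical deflection angle for $q=-V$ is
$$\Theta(y)=\pi-2\int_1^\infty\frac{\eta(yt)\,dt}{t\sqrt{t^2-1}} .$$
So $0<\Theta<\pi$ and $\Theta'<0$ for $0<y<\frac12$. This monotonicity criterion also appears in [N].

**The lens.** For $r>1$ let
$$T=-\vartheta-\int_1^r\sqrt{1-t^{-2}}\,dt .$$
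Then $|\nabla T|=1$, and the gradient lines of $T$ are the incoming clockwise tangents to the unit circle. One of them is $\{x_2=1,\ x_1<0\}$, and
$$s_0(y):=T(-2,y)-T(-2,1)=-\tfrac14(y-1)^2+O(|y-1|^3).$$

Choose a smooth $\Xi$ with $\Xi=0$ on $(-\infty,-2]$ and $\Xi'=1$ on $[-1,\infty)$, analytic with $0<\Xi'<1$ on $(-2,-1)$. For small $b>0$, define $s=b^2\Xi(s_0/b^2)$ near $1$ and extend it by zero. Its support is an interval $I_b$ of length $O(b)$. In the interior of $I_b$, $s'$ vanishes only at $1$, where $s''\ne0$. By analyticity, $s''$ has only countably many zeros in $I_b$.

Solve $|\nabla(x_1+\psi)|=1$, $\psi(-2,\cdot)=s$, along straight lines:
$$\psi\Big(-2+t,\ y+\frac{ts'(y)}{\sqrt{1-s'(y)^2}}\Big)=s(y)+t\Big(\frac1{\sqrt{1-s'(y)^2}}-1\Big).$$
Since $s''=O(1)$, this defines $\psi$ on a strip $|x_1+2|\le d$ independent of $b$. It vanishes for $x_2\notin I_b$, and $b^{-2}\psi(x_1,1+bX)$ is bounded in $C^\infty$.

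Take a smooth $\zeta(x_1)$ equal to $0$ for $x_1\le-2-d/2$ and to $1$ for $x_1\ge-2$. Put $S=x_1+\zeta\psi$. Define $q_L=|\nabla S|^2-1$ for $x_1\le-2$, and $q_L=0$ otherwise. Then $q_L$ is smooth, it is supported in $[-2-d,-2]\times I_b$, and $\nabla^jq_L=O(b^{2-j})$. Set
$$q_*=-V+q_L(x_1,x_2)+q_L(x_1,-x_2).$$

**The hypotheses for $q_*$.** For small $b$, on the energy surface,
$$H(x\cdot\xi)=2(1+q_*)+x\cdot\nabla q_*\ge c>0 .$$
Thus $|x(t)|^2$ is uniformly convex. This gives (NT) and the uniform escape of the incident rays.

Rays with $y\in I_b$ follow $\nabla S$ and reach $(-2,y')$, where $y\mapsto y'$ is a diffeomorphism of $I_b$. They then go straight, miss the barrier, and have $J=(\sqrt{1-s'(y')^2},s'(y'))$. So $I=[-\frac12,\frac12]\cup I_b\cup(-I_b)$, and (A2) holds on $\pm I_b$.

A ray deflected by the barrier can meet a lens only if $|y|$ lies in a compact subset of $(0,\frac12)$ independent of $b$. It crosses the lens transversally, in time $O(b)$. Since $\nabla^2q_L=O(1)$, the variational equation shows that this changes $J$ by $O(b)$ in $C^1$. So $J'\ne0$ and $J\ne\theta_0$ for $0<|y|<\frac12$, while $J(0)=-\theta_0$. This proves (A2). Fix such a $b$.

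Condition (A3) holds by Sard's theorem. In fact the action differences have no critical points: the differential of an action is $-x\cdot d\omega$, with $x$ on the outgoing line, and distinct rays have distinct outgoing lines.

**The well.** Choose $\tau_0<\log(r_0/3)-2$. Obtain $q$ by changing $q_*$ radially in $\{r<r_0/3\}$ so that
$$r^2(1+q)=1-(\tau-\tau_0)^2\quad\text{for }|\tau-\tau_0|\le2,$$
and $1+q<0$ elsewhere in $\{r<r_0\}$. No incident ray enters $\{r<r_0\}$. So $q$ has the same incident rays, $I$ and $J$ as $q_*$, and satisfies the hypotheses of Theorem 3.

For both potentials the right side of (1) is the same measure, and it has no atom at $-\theta_0$. Write $P_*,R_*,\Psi_*,f_*$ for the operator, outgoing resolvent, wave and amplitude of $q_*$.

### A.2. Resonant wavenumbers

In the well, $k^2r^2P$ coincides with
$$L_k=-\partial_\tau^2-\partial_\vartheta^2+k^2(\tau-\tau_0)^2-k^2 .$$
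On the full cylinder, $L_k$ has eigenvalues $\ell'^2+(2j+1)k-k^2$, with $\ell'\in\mathbb Z$ and $j\ge0$. For a large integer $\ell$, let $k_\ell>0$ solve $k_\ell^2-k_\ell=\ell^2$. Let $\Pi$ be the projection onto the modes $e^{\pm i\ell\vartheta}$.

Take a cutoff $\chi_w$ supported in $|\tau-\tau_0|<2$ and equal to $1$ for $|\tau-\tau_0|\le\frac32$. Give $H_0^1(-\infty,0)$ the squared norm $\|\phi'\|^2+\ell^2\|\phi\|^2$. On this space, $(-\partial_\tau^2+\ell^2)^{-1}r^2(1+q)$ is compact and self-adjoint. The function $\chi_we^{-k_\ell(\tau-\tau_0)^2/2}$ is an approximate eigenfunction for $k_\ell^{-2}$, with error $O(e^{-c\ell})$. So there is an eigenvalue $k^{-2}$ with $k=k_\ell+O(e^{-c\ell})$.

We use this sequence of $k$. Then $k-\ell\to\frac12$. The eigenfunction is the radial solution that is regular at the origin, so
$$\Pi\Psi=0\quad\text{on }r=1.\tag{12}$$

The other modes are not resonant. Indeed, $2k_\ell=2\ell+1+\delta$ with $\frac1{5\ell}\le\delta\le\frac1{4\ell}$, and the eigenvalues of $L_{k_\ell}$ are $\ell'^2-\ell^2+2jk_\ell$.

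* For $j=0$ and $\ell'\ne\pm\ell$, they are nonzero integers.
* For $1\le j\le\ell$, they lie at distance at least $\frac1{5\ell}$ from $\mathbb Z$.
* For $j>\ell$, they exceed $\ell^2$.

Hence $L_k$ has an inverse of norm $O(k)$ on the range of $1-\Pi$.

Let $v=(1-\Pi)\Psi$, which solves $Pv=0$ for $r<2$, and let $M=\|v\|_{L^2(r<1/2)}$. Iterating (8) for $v$ with nested cutoffs shows that $v=O(h^\infty)M$ in $H^1$ on compact subsets of $\{1+q<0\}$. So $L_k(\chi_wv)=O(h^\infty)M$, and inverting $L_k$ gives
$$\|v\|_{H^1(r<r_0/2)}=O(h^\infty)M.\tag{13}$$

Put $\mathsf J(r)=\sqrt k\,J_\ell(kr)$ and $\mathsf Y(r)=\sqrt k\,Y_\ell(kr)$, with the usual Bessel functions. As $k=\ell+O(1)\to\infty$, the following hold [D, §§10.5, 10.19]:

* $r(\mathsf J\mathsf Y'-\mathsf J'\mathsf Y)=2k/\pi$;
* at $r=\frac12$, the values $\mathsf J,\mathsf J',-\mathsf Y,\mathsf Y'$ are positive, and $\mathsf J/\mathsf Y$ and $\mathsf J'/\mathsf Y'$ tend to $0$;
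* $\lambda:=-\mathsf Y(1)/\mathsf J(1)\to\sqrt3$;
* $\mathsf J,\mathsf Y,h\mathsf J',h\mathsf Y'$ are bounded on $[\frac54,2]$.

Both waves are even in $x_2$. On $\frac12\le r\le2$ we therefore have, with constants $\kappa,\kappa_*,\varepsilon$ depending on $\ell$,
$$\Pi\Psi=\kappa Z,\qquad Z=(\mathsf Y+\lambda\mathsf J)\cos\ell\vartheta,\qquad \Pi\Psi_*=\kappa_*(\mathsf J+\varepsilon\mathsf Y)\cos\ell\vartheta,\qquad\varepsilon\to0 .$$
The first formula follows from (12). For the last, note that $\ell^2>k^2r^2(1-V)$ on $r\le\frac12$. The regular radial solution for $q_*$ is thus positive and increasing there, which forces $-\mathsf J'/\mathsf Y'<\varepsilon<-\mathsf J/\mathsf Y$ at $r=\frac12$.

### A.3. The lens feeds the resonant mode

Let $A=\{\frac54<r<\frac32\}$. We claim that
$$\|\Pi\Psi_*\|_{L^2(A)}\ge c>0,\qquad\text{and hence}\qquad|\kappa_*|\ge c'>0.\tag{14}$$

Let $B$ be the closed tube swept by the rays through the upper lens with $s_0(y')\ge-b^2$, stopped when they reach $r=\frac54$. For these rays $s'=s_0'$, so $S$ continues along $B$ as $T$ plus a constant.

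Inside $B$ we have $|\nabla S|^2=1+q_*$. Hence every weak limit $w$ of the locally bounded family $e^{-ikS}\Psi_*$ satisfies
$$2\nabla S\cdot\nabla w+(\Delta S)w=0 .$$
By Lemma 4(i), $w=1$ far upstream. So $w$ is unique and positive.

Over $A\setminus B$, no incident ray has momentum $\nabla T(x)$. Indeed, inside $r<2$ only the rays of the tube have angular momentum $-1$, and they are moving outwards when they cross $A$ for the second time.

Let $\gamma$ be a test function supported in $A\setminus B$, off $\vartheta=0$. We can then choose $a=1$ near the graph of $\nabla T$ over $\operatorname{supp}\gamma$, with $\mu(a^2)$ arbitrarily small. The standard calculus and Lemmas 4 and 5 give
$$\operatorname{Op}(a)^*(\gamma e^{ikT})=\gamma e^{ikT}+O(h),\qquad\|\operatorname{Op}(a)\Psi_*\|^2\to\mu(a^2).$$
Therefore $e^{-ikT}\Psi_*\to0$ weakly in $L^2(A\setminus B)$.

The function $e^{i(k-\ell)\vartheta}e^{ikT}$ has modulus one and lies in the mode $-\ell$. The modulus of its inner product with $\Psi_*$ over $A$ tends to $|\int_{A\cap B}we^{-i\vartheta/2}dx|$. This is positive because $\sin(\vartheta/2)>0$, which proves (14).

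### A.4. A backward peak

Take radial cutoffs $\chi$ and $\chi_0$. Let $\chi=1$ for $r\le\frac32$ and $\chi=0$ for $r\ge\frac74$. Let $\chi_0=0$ for $r\le r_0/3$ and $\chi_0=1$ for $r\ge r_0/2$. Put
$$U=\chi_0(\Psi-\chi\Pi\Psi),\qquad F=[P_0,\chi]Z,\qquad E=[P_0,\chi_0]v,\qquad G=R_*F .$$
Then $P_*U=-\kappa F+E$ and $U-e$ is outgoing, so
$$U=\Psi_*-\kappa G+R_*E.\tag{15}$$
Since $\|F\|=O(h)$, the resolvent estimate and ellipticity show that $G$ and $h\nabla G$ are bounded in $L^2_{\rm loc}$.

By (13), $M\le2\|U\|_{L^2(r<1/2)}$ and $\|E\|=O(h^\infty)M$. With (15), this gives $\|E\|=O(h^\infty)(1+|\kappa|)$. On $A$ we have $\Pi U=0$, so (14) and (15) force $|\kappa|\ge c>0$. Since $U=\Psi$ for large $r$,
$$f=f_*-\kappa\big(g+O(h^\infty)\big),\tag{16}$$
where $g$ is the amplitude of $G$.

We have $G=R_0(F+q_*G)$ and $\Psi_*=e+R_*(q_*e)$, and the kernel of $R_*$ is symmetric. So (2) gives
$$g(-\theta_0)=c_2k^{3/2}\int e\,(F+q_*G)=c_2k^{3/2}\int F\,\Psi_*=2c_2k^{1/2}\kappa_*(1-\lambda\varepsilon).$$
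The last step is one integration by parts and the Wronskian formula. Hence $|g(-\theta_0)|\ge c\sqrt k$.

Take a cutoff $\chi_1$ equal to $1$ on a large ball. Outside its support, $G=-R_0[P_0,\chi_1]G$, and this source has norm $O(h)$. So (2) gives $|\partial_\omega g|\le Ck^{3/2}$. It follows that $|g|\ge\frac c2\sqrt k$ on an arc $\mathcal A_k$ of length $c'/k$ around $-\theta_0$.

Theorem 1 applies to $q_*$, and its limit has no atom at $-\theta_0$. So $\int_{\mathcal A_k}|f_*|^2\to0$, and (16) gives
$$\liminf_{\ell\to\infty}\int_{\mathcal A_k}|f|^2\,d\omega>0 .$$
If (1) held for $q$, this integral would also tend to zero. ∎
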